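\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Smooth numbers to almost all individual moduli]{Barban--Davenport--Halberstam type asymptotics for smooth numbers to almost all individual moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}

\begin{document}

\begin{abstract}
We prove that the variance of the $y$-smooth numbers up to $x$, among the residue classes modulo $q$, is asymptotic to $\Psi(x,y)$ for almost every individual prime $q$ of any given size between $x^{1/2+\epsilon}$ and $x$. Here $\log^{C}x \leq y \leq x^{1/\log\log\log x}$. The matching lower bound holds for all but $O(x^{1/2+\epsilon})$ moduli, prime or not. These results, towards the smooth numbers analogue of Hooley's conjecture, are unconditional and allow any $1$-bounded multiplicative weight.

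The proof shows that an exponential sum over smooth numbers has negligible mean square on every set of measure $x^{-\epsilon}$. This rests on an inverse theorem for subsets of the circle that expand poorly under integer dilations.
\end{abstract}

\maketitle

\section{Introduction}
Let $x$ be large, let $\mathcal{A} = (a_n)_{n \leq x}$ be a complex sequence, and write $\mathcal{A}(x;q,a)$ for the sum of $a_n$ over $n \leq x$ with $n \equiv a \bmod q$. The subject of this paper is the variance of $\mathcal{A}$ to a single modulus,
$$ V(\mathcal{A},x;q) := \sum_{h \mid q} \sum_{\substack{1 \leq a \leq q, \\ (a,q)=h}} \Biggl| \mathcal{A}(x;q,a) - \frac{1}{\phi(q/h)} \sum_{\substack{1 \leq b \leq q, \\ (b,q)=h}} \mathcal{A}(x;q,b) \Biggr|^2 . $$
A theorem of Barban--Davenport--Halberstam type evaluates the sum of this over $Q/2 < q \leq Q$. We want to evaluate the individual terms, for almost all $q$, with $Q$ as small as possible.

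\vspace{12pt}
We first recall some background. For the von Mangoldt function, the upper bounds of Barban~\cite{barban} and of Davenport and Halberstam~\cite{davhal} were turned into an asymptotic for the average by Montgomery~\cite{mont} and Hooley~\cite{hooley1}. This holds for $Q \geq x\log^{-A}x$, and for $Q \geq x^{1/2+\epsilon}$ on the Generalised Riemann Hypothesis (GRH). Hooley~\cite{hooleyicm} conjectured that the average is unnecessary, so that $V(\Lambda,x;q) \sim x\log q$. Friedlander and Goldston~\cite{fg} obtained this for $q \geq x^{1/2+\epsilon}$, assuming GRH and the prime pairs conjecture with a square root error term. On GRH alone, their work and that of Vaughan~\cite{vaughanprimes} handles almost all $q \geq x^{3/4+\epsilon}$. See Fiorilli~\cite{fiorilli} for a fuller account.

Asymptotics for a single modulus are available for some sequences with a lot of additive structure, such as Hecke eigenvalues~\cite{lauzhao} and the squarefree numbers~\cite{gmrr}. For general bounded multiplicative functions, Klurman, Mangerel and Ter\"av\"ainen~\cite{kmt} bound a suitable variance by $o(x^2/q)$ for most $q$, whereas the expected size is at most about $x$.

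Now let $\Sm(y)$ denote the set of $y$-smooth numbers (those with no prime factor exceeding $y$), and let $\Psi(x,y)$ count those up to $x$. The problem of finding their variance was raised by Granville and Vaughan, see \cite[\S 4.2]{granville}. Harper proved an upper bound for the average in \cite{harperbv}. In \cite{harper}, which is our starting point, he deduced an asymptotic for the average from two theorems on general sequences. When $y \geq \log^{C}x$ and $u := (\log x)/\log y \rightarrow \infty$, it says that $V(\Sm(y),x;q)$ has mean $(1+o(1))\Psi(x,y)$ over $Q/2 < q \leq Q$, as long as $Q$ is large compared with
$$ \Psi(x,y)\bigl(e^{-cu/\log^{2}(u+1)}\log^{-A}x + y^{-c}\bigr) . $$

An average need not describe a typical modulus. For example, take $a_n = e(n\sqrt{2})$ and $x^{1/2+\epsilon} \leq Q = o(x)$. Then $V(\mathcal{A},x;q) \leq q\|q\sqrt{2}\|^{-2}$, which is $o(x)$ for almost all $q \leq Q$. Yet the mean is $\gg x$, because of the rare $q$ with $\|q\sqrt{2}\| \ll Q/x$.

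The cause is that the exponential sum $S(\alpha) := \sum_{n \leq x} a_n e(n\alpha)$ is concentrated on a small set. In general, to treat almost all $q \approx Q$ one wants to show that $|S|^2$ has little mass on a certain unknown set of measure about $x/Q^2$. The pointwise bound $x^{3/4+o(1)}$ that GRH supplies on minor arcs does this when the measure is below $x^{-1/2}$, which explains the exponent $3/4$ above. To reach $Q = x^{1/2+\epsilon}$ one must deal with sets of measure as large as $x^{-\epsilon}$. We shall do so for the smooth numbers, without any use of $L$-functions.

\subsection{Statement of results}
Fix $0 < \epsilon < 1/10$. The large constant $C$, the small constant $c > 0$ and all implicit constants may depend on $\epsilon$. We work under the following assumption:
\begin{itemize}
\item (Smooth Support) $x$ is large, $\log^{C}x \leq y \leq x^{1/C}$, and $a_n = f(n)\one_{n \in \Sm(y)}$ for some multiplicative function $f$ with $|f| \leq 1$.
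\end{itemize}
All estimates are uniform in $f$. We put $Z := \sum_{n \leq x}|a_n|^2$, so that $Z = \Psi(x,y)$ in the basic case $f = 1$.

\begin{thm}\label{varthm}
Suppose that $\mathcal{A}$ has Smooth Support, and that $x^{1/2+\epsilon} \leq Q \leq x$. Then
\begin{equation}\label{primemod}
\sum_{\substack{Q/2 < q \leq Q, \\ q \; \mathrm{prime}}} |V(\mathcal{A},x;q) - Z| \ll \frac{Q}{\log Q} \cdot \frac{\Psi(x,y)\log\log x}{u^{cu}} ,
\end{equation}
and
\begin{equation}\label{allmod}
\sum_{Q/2 < q \leq Q} |V(\mathcal{A},x;q) - Z| \ll \frac{Q\Psi(x,y)}{u^{cu}} + \sum_{\sqrt{x}/2 < q \leq \sqrt{x}} V(\mathcal{A},x;q) .
\end{equation}
Moreover, for all but $O(x^{1+\epsilon}/Q)$ integers $q > Q$ we have
\begin{equation}\label{lowermod}
V(\mathcal{A},x;q) \geq Z - O(u^{-cu}\Psi(x,y)) .
\end{equation}
\end{thm}

In particular, if $u \geq \log\log\log x$ then \eqref{primemod} gives
$$ V(\Sm(y),x;q) \sim \Psi(x,y) \quad \text{for almost all primes } q \in (Q/2,Q] . $$
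Put another way, the non-principal characters modulo almost any single prime $q$ have the same mean square over $\Sm(y)$ as a random multiplicative function, for sums of length up to $q^{2-\epsilon}$. Orthogonality only reaches length $q$. Taking $Q = x^{1/2+\epsilon}$ in \eqref{lowermod}, the sharp lower bound fails for at most $O(x^{1/2+\epsilon})$ moduli altogether.

The last term in \eqref{allmod} accounts for the small divisors of a composite $q$. It cannot be avoided, since \eqref{fourier} below shows that it is $\ll \sum_{Q/2 < q \leq Q} V(\mathcal{A},x;q)$. Thus almost all individual moduli require no more information about small conductors than the average does.

\vspace{12pt}
Theorem \ref{varthm} follows quickly from the next result. We write $\T = \mathbb{R}/\Z$, and $|E|$ for Lebesgue measure.

\begin{thm}\label{concthm}
Suppose that $\mathcal{A}$ has Smooth Support. Then for every measurable $E \subseteq \T$ with $|E| \leq x^{-\epsilon}$, we have
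$$ \int_{E} |S(\alpha)|^2 d\alpha \ll u^{-\epsilon u/400}\,\Psi(x,y) . $$
\end{thm}

The saving has the correct shape, because when $f = 1$ a neighbourhood of zero already contributes $\gg \Psi(x,y)^2/x = u^{-(1+o(1))u}\Psi(x,y)$. Theorem \ref{concthm} is related to the work of Pandey and Radziwi\l\l~\cite{pr} on $L^1$ norms of multiplicative exponential sums. However, a lower bound for the $L^1$ norm only requires some of the mean square to be spread out, and we need this for nearly all of it.

\vspace{12pt}
The main work lies in our third result, in which smooth numbers play no part. The letters $M,N$ will denote powers of two, and $m \sim M$ means $M \leq m < 2M$. For $A,B \subseteq \T$ define
$$ I_M(A,B) := \sum_{m \sim M} |\{\alpha \in A : m\alpha \in B\}| . $$
A {\em $T$-set} is a union of some of the arcs $[j/T,(j+1)/T)$, and a {\em Bohr set} is a set $B(n,\delta) := \{\alpha \in \T : \|n\alpha\| \leq \delta\}$.

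It is easy to show that $I_M(E,G) \leq T^{o(1)}\sqrt{M|E||G|}$ if $E$ is a $T$-set with $|E| \leq 1/M$. This can be nearly an equality when $E = \bigcup_{m \sim M} m^{-1}G$, in which case $G$ is smaller than $E$. It is also nearly an equality when $E = B(n,\delta)$ and $G = B(n,2M\delta)$. We prove that if $G$ is larger than $E$, a Bohr set must be responsible.

\begin{thm}\label{invthm}
For each $\eta > 0$ there is $\sigma > 0$ such that the following holds for all large integers $T$. Let $M_0 \geq 1$, and let $E$ be a non-empty $T$-set with $|E| \leq M_0^{-3}$. Suppose that for some $M \leq M_0$ and some measurable $G \subseteq \T$,
$$ |G| \geq T^{\eta}|E| \quad \text{and} \quad I_M(E,G) \geq T^{-\sigma}\sqrt{M|E||G|} . $$
Then there exist an integer $n \geq 1$ and $\frac{n}{2M_0T} \leq \delta < \frac{1}{2}$ such that $|E \cap B(n,\delta)| \geq \delta/M_0^2$.
\end{thm}

The second half of the proof lifts the relations $m\theta = m'\theta'$ to a much finer scale, and then uses cycles to find rational numbers. That strategy comes from work on the Fourier uniformity conjecture by Matom\"aki, Radziwi\l\l\ and Tao~\cite{mrt}, Walsh~\cite{walsh1,walsh2} and Pilatte~\cite{pilatte}. We cannot apply it at once, since a point of $E$ might be sent into $G$ by little more than $\sqrt{M}$ multipliers. The first half of the proof removes this difficulty by an extremal argument and an entropy calculation.

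\vspace{12pt}
Finally we bound the last term in \eqref{allmod} for the smooth numbers themselves.

\begin{cor}\label{smoothcor}
Let $3/4 \leq \Theta < 1$ be fixed, and suppose that no Dirichlet $L$-function vanishes in $\Re s > \Theta$. If $\log^{C}x \leq y \leq x^{1/C}$ and $x^{2\Theta-1+\epsilon} \leq Q \leq x$, then
$$ \sum_{Q/2 < q \leq Q} |V(\Sm(y),x;q) - \Psi(x,y)| \ll u^{-cu}\,Q\Psi(x,y) . $$
\end{cor}

The recent preprint \cite{openai} shows that $\Theta = 7/8$ is admissible, giving the range $Q \geq x^{3/4+\epsilon}$. Nothing else in this paper depends on that result. The value $\Theta = 3/4$, and so certainly GRH, gives the full range $Q \geq x^{1/2+\epsilon}$.

We should say what is not proved. Our method uses both the sparseness of $\Sm(y)$ and the factorisation of its elements into small pieces. So it gives no asymptotic for bounded $u$, a case which \cite{harper} does cover on average, and it does not apply to the primes. We also obtain nothing for $Q \leq \sqrt{x}$.

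\section{Preliminary observations}
We take $x$ to be an integer, and abbreviate $V(\mathcal{A},x;q)$ to $V(q)$. When $y \geq \log^{C}x$ we have $u^u \leq x^{1/C}$, and $\Psi(x,y) \geq x^{1-1/C+o(1)}$ by \cite[Corollary 7.9]{mv}. Hence, for any fixed $\delta > 0$,
\begin{equation}\label{powerok}
x^{1-\delta} \leq u^{-u}\Psi(x,y) \quad \text{provided } C \text{ is large in terms of } \delta .
\end{equation}
So error terms that save a fixed power of $x$ will always be acceptable.

Let a star denote summation over reduced residues, let $c_d$ be the Ramanujan sum, and put
$$ S_d := \frac{1}{\phi(d)}\sideset{}{^*}\sum_{b \bmod d} S(b/d) = \frac{1}{\phi(d)}\sum_{n \leq x} a_n c_d(n), \qquad J(d) := \sideset{}{^*}\sum_{b \bmod d} |S(b/d) - S_d|^2 . $$
As $|c_d(n)| \leq (d,n)$, we have $|S_d| \leq x\tau(d)/\phi(d)$. The term subtracted in the definition of $V(q)$ is the mean of $\mathcal{A}(x;q,ta)$ over units $t \bmod q$. Parseval's identity modulo $q$ therefore gives the known formula (compare \cite{hs})
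\begin{equation}\label{fourier}
V(q) = \frac{1}{q}\sum_{d \mid q} J(d) .
\end{equation}

\vspace{12pt}
Next we introduce some operators on $L^2(\T)$, namely
$$ U_m g(\alpha) := g(m\alpha), \qquad U_m^* g(\theta) = \frac{1}{m}\sum_{m\alpha = \theta} g(\alpha), \qquad \D_M := \frac{1}{\sqrt{M}}\sum_{m \sim M} U_m . $$
Thus $\widehat{U_m^* g}(n) = \widehat{g}(mn)$, and $I_M(A,B) = \sqrt{M}\langle \one_A, \D_M\one_B\rangle$. If $(a,b) = 1$ and $g,h,\psi$ are bounded, then
\begin{equation}\label{square}
\int_{\T} g(a\alpha)h(b\alpha)\psi(ab\alpha)\,d\alpha = \int_{\T} (U_b^* g)(U_a^* h)\psi .
\end{equation}
Indeed, when $\psi = 1$ both sides equal $\sum_n \widehat{g}(bn)\widehat{h}(-an)$, and the general case follows on replacing $g$ by $g \cdot U_b\psi$.

Given a parameter $T \rightarrow \infty$, we write $X \la Y$ for $X \leq T^{o(1)}Y$, and $X \approx Y$ for $X \la Y \la X$. We call $A \subseteq \T$ {\em tame} if it is a union of $T^{O(1)}$ arcs (possibly degenerate) and $|A| \geq T^{-O(1)}$. The following lemma is a crude relative of Elliott's dual form of the Tur\'an--Kubilius inequality.

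\begin{lem}\label{speclem}
If $A$ is tame and $M|A| \la 1$, then
$$ \|\D_M^*\one_A\|_2^2 \leq \sum_{m \sim M}\|U_m^*\one_A\|_2^2 \la |A| \quad \text{and} \quad \|\D_M\one_A\|_2^2 \la |A| . $$
In particular, $I_M(A,B) \la \sqrt{M|A||B|}$ for all measurable $B$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{speclem}]
The first and last inequalities come from Cauchy--Schwarz. Since $|\widehat{\one_A}(n)| \leq T^{O(1)}/|n|$, we can write $\one_A = |A| + g_1 + g_2$, where $g_1$ collects the frequencies $0 < |n| \leq T^{O(1)}$ and $\|g_2\|_2^2 \leq |A|/M$. The constant and $g_2$ trivially contribute $\ll M|A|^2 + |A|$ to each quantity. For $g_1$, the divisor bound gives
$$ \sum_{m \sim M}\|U_m^*g_1\|_2^2 \leq \sum_{n \neq 0} \tau(|n|)|\widehat{g_1}(n)|^2 \la |A| $$
and
$$ \|\D_Mg_1\|_2^2 = \frac{1}{M}\sum_{n \neq 0}\Bigl|\sum_{m \sim M,\, m \mid n}\widehat{g_1}(n/m)\Bigr|^2 \la |A| . \qedhere $$
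\end{proof}

\section{Theorem \ref{varthm}: From exponential sums to the variance}
In this section we assume Theorem \ref{concthm}. Let $\Phi_X(\alpha) := X^{-1}|\sum_{n \leq X}e(n\alpha)|^2$ be the Fej\'er kernel, and put $K := 2\Phi_{2x} - \Phi_x$. Then $\|K\|_1 \leq 3$ and $0 \leq \widehat{K} \leq 1$, with $\widehat{K}(h) = 1$ for $|h| \leq x$ and $\widehat{K}(h) = 0$ for $|h| \geq 2x$.

\begin{lem}\label{displem}
Let $x^{1/2+\epsilon/2} \leq D \leq x$, and let $\mathcal{D}$ be a set of integers in $(D/2,D]$. Suppose that for all complex $b_n$,
$$ \sum_{d \in \mathcal{D}}\ \sideset{}{^*}\sum_{a \bmod d}\Bigl|\sum_{n \leq 2x}b_ne(an/d)\Bigr|^2 \leq \Delta\sum_{n \leq 2x}|b_n|^2 . $$
Then $\sum_{d \in \mathcal{D}}|J(d) - \phi(d)Z| \ll \Delta u^{-cu}\Psi(x,y) + D^2x^{1-\epsilon/5}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{displem}]
We have $J(d) = \sum^*_b|S(b/d)|^2 - \phi(d)|S_d|^2$, and the second term contributes an acceptable $x^{2+o(1)}$. Since $|S|^2 * K = |S|^2$, what remains is $\int_{\T}|S|^2F$, where for suitable signs $s_d$
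$$ F(\alpha) := \sum_{d \in \mathcal{D}}s_d\sideset{}{^*}\sum_{b \bmod d}\bigl(K(b/d - \alpha) - 1\bigr) . $$
Applying the hypothesis to the two Fej\'er kernels and to a monomial shows that $|F| \leq 4\Delta$. Also $\widehat{F}$ is supported on $0 < |h| < 2x$, where $|\widehat{F}(h)| \leq \sum_{d \leq D}(d,h) \leq D\tau(|h|)$. So $\|F\|_2^2 \ll D^2x\log^3x$, and the set $E$ on which $|F| > D^2x^{-\epsilon/5}$ has measure at most $x^{-\epsilon/2}$. We use Theorem \ref{concthm} (with $\epsilon/2$) on $E$, and Parseval's identity on its complement.
\end{proof}

Wolke~\cite{wolke} (see also \cite[\S 3]{baier}) proved that for sums of length $Q^{1+\delta}$, where $0 < \delta < 1$ and $Q \geq 10$, the large sieve over prime moduli up to $Q$ holds with constant $\ll \frac{Q^2\log\log Q}{(1-\delta)\log Q}$. For prime $q$ we have $V(q) = J(q)/q$. So \eqref{primemod} follows from Lemma \ref{displem} and \eqref{powerok}.

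For general $q$, \eqref{fourier} gives $V(q) - Z = q^{-1}\sum_{d \mid q}(J(d) - \phi(d)Z)$, whence
$$ \sum_{Q/2 < q \leq Q}|V(q) - Z| \leq 2\sum_{d \leq Q}\frac{|J(d) - \phi(d)Z|}{d} . $$
The range $d > x^{1/2+\epsilon/2}$ is handled dyadically by Lemma \ref{displem}, with $\Delta \ll D^2$ from the ordinary large sieve. The range $\sqrt{x} < d \leq x^{1/2+\epsilon/2}$ contributes $\ll x^{3/2+\epsilon/2} \leq Qx^{1-\epsilon/2}$, directly from the large sieve. The rest is $\ll x^{3/2} + \sum_{d \leq \sqrt{x}}J(d)/d$. Each $d \leq \sqrt{x}$ has $\asymp \sqrt{x}/d$ multiples in $(\sqrt{x}/2,\sqrt{x}]$, so by \eqref{fourier} this last sum has the same order as the final term in \eqref{allmod}. This proves \eqref{allmod}.

\vspace{12pt}
To prove \eqref{lowermod}, let $\kappa := \epsilon/6$. Let $S^{\flat}$ agree with $S$ where $|S| \leq x^{1/2+\kappa}$, and vanish elsewhere. We have altered $S$ on a set of measure at most $x^{-2\kappa}$, so Theorem \ref{concthm} gives $\|S^{\flat}\|_2^2 = Z - O(u^{-cu}\Psi(x,y))$. Put
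$$ R := S^{\flat} * K, \qquad W := 2\Re(S\overline{R}) - |R|^2 . $$
Then $|R| \leq 3x^{1/2+\kappa}$, $\|R\|_2 \leq \|S^{\flat}\|_2$ and $\langle S,R\rangle = \|S^{\flat}\|_2^2$. So $W$ is a trigonometric polynomial of degree at most $4x$, with $\widehat{W}(0) \geq \|S^{\flat}\|_2^2$ and $\|W\|_2^2 \ll x^{2+2\kappa}$. Using $|v|^2 \geq 2\Re(v\overline{w}) - |w|^2$ in \eqref{fourier}, we find for $q > Q$ that
$$ V(q) \geq \frac{1}{q}\sum_{b \bmod q}W(b/q) - O\Bigl(\frac{x^{3/2+\kappa}}{q}\sum_{d \mid q}\tau(d)\Bigr) \geq \|S^{\flat}\|_2^2 + \sum_{h \neq 0,\, q \mid h}\widehat{W}(h) - O(x^{1-\kappa}) . $$
By Cauchy--Schwarz and the divisor bound,
$$ \sum_{q > Q}\Bigl|\sum_{h \neq 0,\, q \mid h}\widehat{W}(h)\Bigr|^2 \ll \frac{x^{1+\kappa}}{Q}\|W\|_2^2 \ll \frac{x^{3+3\kappa}}{Q} . $$
Thus the sum over $h$ exceeds $x^{1-\kappa}$ in absolute value for only $O(x^{1+5\kappa}/Q)$ moduli $q > Q$.
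\qed

\section{Theorem \ref{concthm}: Removing the large prime factors}
In this section we assume Theorem \ref{invthm}. The plan is to write $S$ as a sum of dilates of shorter exponential sums. Mass of $S$ on $E$ then either comes from mass of the shorter sums on a set that is hardly bigger than $E$, or else lies on Bohr sets. We handle the first kind by induction, and the second using the sparseness of the multipliers.

We set
$$ L := x^{\epsilon/100}, \quad M_0 := L^2, \quad T := x^3, \quad k := \lceil 100/\epsilon\rceil, \quad \eta := \frac{\epsilon}{8k}, \quad z := \sqrt{y} . $$
Let $\sigma$ be given by Theorem \ref{invthm}, and put $\sigma_1 := \min\{\sigma,\epsilon/1000\}$. Taking $C$ large, we may assume that $y \leq x^{\sigma_1}$.

\subsection{Two lemmas}
Let $\mathcal{N}$ be the set of $y$-smooth numbers whose $z$-smooth part is at most $L$, and which have no prime power divisor exceeding $L$. Let $\mathcal{L}$ be the sum of $1/l$ over all $l > L^{1/3}$ composed of primes in $(z,y]$.

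\begin{lem}\label{rankinlem}
We have $\mathcal{L} \leq e^{O(u)}u^{-\epsilon u/300}$. The number of $y$-smooth $n \leq x$ outside $\mathcal{N}$ is $\ll e^{O(u)}u^{-\epsilon u/200}\Psi(x,y) + xL^{-1/2}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{rankinlem}]
Put $s := (\log u)/(2\log y) \leq 1/C$. By Rankin's trick,
$$ \mathcal{L} \leq L^{-2s/3}\prod_{z < p \leq y}(1 - p^{2s-1})^{-1} \leq u^{-\epsilon u/300}e^{O(u)} . $$
A prime power exceeding $L$ that divides a $y$-smooth number is squarefull, and only $O(xL^{-1/2})$ integers up to $x$ have a squarefull divisor exceeding $L$.

Next, La Bret\`eche and Tenenbaum~\cite[Th\'eor\`eme 2.4(i)]{dlbten} proved that $\Psi(x/d,y) \ll \Psi(x,y)d^{-\alpha_0}$ for all $d \geq 1$, where $\alpha_0$ is the saddle point of \cite{ht}. In our range, $\alpha_0 \geq 3/4$ and $y^{1-\alpha_0} \ll u\log u$. If $n_z$ is the $z$-smooth part of $n$, then $n_z^s = \sum_{d \mid n_z}d^s\prod_{p \mid d}(1 - p^{-s})$, and so
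$$ \sum_{n \leq x,\, n \in \Sm(y)}n_z^s \ll \Psi(x,y)\prod_{p \leq z}\frac{1 - p^{-\alpha_0}}{1 - p^{s-\alpha_0}} . $$
The logarithm of the product is
$$ \ll s\sum_{p \leq z}p^{s-\alpha_0}\log p \ll (\log u)u^{1/4}(u\log u)^{1/2} \ll u . $$
Dividing by $L^s = u^{\epsilon u/200}$ bounds the number of $n$ with $n_z > L$.
\end{proof}

\begin{lem}\label{coverlem}
Let $E$ be a $T$-set with $|E| \leq \mu \leq x^{-\epsilon/2}$. Then $E$ can be partitioned into $T$-sets $E_0,E_1$ such that:
\begin{enumerate}
\item[(i)] for every $T$-set $A \subseteq E_0$, every measurable $G$ and every $M \leq M_0$,
$$ I_M(A,G) \leq T^{-\sigma}\sqrt{M|A|(|G| + T^{\eta}\mu)} ; $$
\item[(ii)] $E_1$ is covered by finitely many Bohr sets $B(n_i,\delta_i)$, with $n_i \leq T^2$ and $\sum_i\delta_i \leq 3M_0^3\mu$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{coverlem}]
Start with $E_0 = E$. If (i) fails for some $A,G,M$, enlarge $G$ if necessary so that $|G| \geq T^{\eta}\mu$, keeping its measure as small as possible. Theorem \ref{invthm} applies to $A$, and yields $B(n,\delta)$ with $|E_0 \cap B(n,\delta)| \geq \delta/M_0^2$ and $n \leq 2M_0T\delta \leq T^2$. Move to $E_1$ all the arcs $[j/T,(j+1)/T)$ of $E_0$ that meet $B(n,\delta)$. They lie in $B(n,\delta + n/T) \subseteq B(n,3M_0\delta)$. Repeat until (i) holds. The numbers $\delta/M_0^2$ sum to at most $\mu$, which gives (ii).
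\end{proof}

\subsection{The induction}
Let $S_{X,w}(\alpha)$ be the sum of $f(n)e(n\alpha)$ over those $n \leq X$ in $\mathcal{N}$ whose prime factors are all less than $w$. Put $\Xi := 2^{20u}$, and note that a positive integer up to $x^{10}$ has at most $\Xi$ divisors composed of primes exceeding $z$. We claim that for $0 \leq j \leq k$,
\begin{equation}\label{claim}
\int_E|S_{X,w}|^2 \ll \Xi^j\bigl(\Xi\mathcal{L}\|S_{X,w}\|_2^2 + Xx^{-\sigma_1}\log^jx\bigr)
\end{equation}
for all $w$, all $X \leq \min\{x,x^{\epsilon/4}L^j\}$ and all $E$ with $|E| \leq \mu_j := x^{-\epsilon/2-4\eta j}$.

Since $\mu_k = x^{-\epsilon}$ and $\Xi = x^{o(1)}$, the case $j = k$ together with Lemma \ref{rankinlem} and Parseval's identity gives
$$ \int_E|S|^2 \ll e^{O(u)}u^{-\epsilon u/300}\Psi(x,y) + x^{1-\sigma_1/2} . $$
By \eqref{powerok}, this implies Theorem \ref{concthm}.

If $X \leq x^{\epsilon/4}$ then the left side of \eqref{claim} is at most $|E|X^2 \leq Xx^{-\epsilon/4}$. This covers $j = 0$. So let $j \geq 1$ and $X > x^{\epsilon/4}$, and write $\mu = \mu_j$.

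Order the arcs $[i/T,(i+1)/T)$ by decreasing supremum of $|S_{X,w}|$. Take the first $\lfloor\mu T\rfloor$ of them, and omit any on which the supremum is less than $1$. Let $h$ equal the supremum on each remaining arc, and vanish elsewhere. The left side of \eqref{claim} is at most $\|h\|_2^2 + 2$, so we may assume that $\|h\|_2 \geq 1$, and from now on $E$ denotes the $T$-set on which $h \neq 0$. As $|S_{X,w}'| \leq 2\pi x^2$, we have
\begin{equation}\label{hbound}
\|h\|_2^2 \leq \int_{\T}h|S_{X,w}| + \|h\|_2 .
\end{equation}

Suppose that $n \in \mathcal{N}$ and $n/n_z > L$. Multiply together the prime powers exactly dividing $n$, in decreasing order of the prime, until the product $m$ first exceeds $L$. Then $L < m \leq M_0$, and the prime factors of $m$ lie in $(z,y]$. For given $m$, the cofactor $n/m$ runs through all elements of $\mathcal{N}$ whose prime factors are less than the least prime factor $P^-(m)$ of $m$. The elements of $\mathcal{N}$ with $n/n_z \leq L$ are at most $L^2$. Therefore, with $m$ running over the values that occur in $S_{X,w}$, and with $g_m := |f(m)S_{X/m,P^-(m)}|$, we have
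\begin{equation}\label{peel}
\int_{\T}h|S_{X,w}| \leq L\|h\|_2 + \sum_m\int_Eh(\alpha)g_m(m\alpha)\,d\alpha, \qquad \sum_m\|g_m\|_2^2 \leq \|S_{X,w}\|_2^2 .
\end{equation}
For $L/2 < M \leq M_0$, let $g_M^{\max}$ be the maximum of $|S_{X',w'}|$ over $X' \leq X/M$ and all $w'$. Then $1 \leq g_M^{\max} \leq x$, and $g_m \leq g_M^{\max}$ for $m \sim M$. There are at most $y$ essentially different $w'$, so the Rademacher--Menshov inequality gives
\begin{equation}\label{rm}
\|g_M^{\max}\|_2^2 \ll y(X/M)\log^2x .
\end{equation}

\vspace{12pt}
Apply Lemma \ref{coverlem} to $E$. For each $r$ dividing some $n_i$, put $\Delta(r) := \max_{i :\, r \mid n_i}\delta_i/n_i$. Then $\Delta(r') \geq \Delta(r)$ if $r' \mid r$, and $\sum_rr\Delta(r) \ll M_0^3\mu\log x$. For each $\alpha \in E_1$ we fix, measurably, a representation $\alpha = \rho + \xi$, where $\rho$ is a rational with exact denominator $r = r(\alpha)$ dividing some $n_i$, and $|\xi| \leq \Delta(r)$.

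Around each rational in $\T$ whose denominator $r$ divides some $n_i$, draw the arc of radius $M_0\Delta(r)$. Let $G_0$ be the set of points lying in the arcs of two distinct rationals. We bound its measure by the overlap argument of Duffin and Schaeffer~\cite{ds}. There are at most $2\lambda rr'$ pairs $(b \bmod r,\, b' \bmod r')$ with $0 < \|b/r - b'/r'\| \leq \lambda$, since each multiple of $1/[r,r']$ occurs $(r,r')$ times as a difference. Two arcs that meet have centres within $2M_0\max\{\Delta(r),\Delta(r')\}$, and share measure at most $2M_0\min\{\Delta(r),\Delta(r')\}$. Hence
$$ |G_0| \leq 8M_0^2\Bigl(\sum_rr\Delta(r)\Bigr)^2 \ll M_0^8\mu^2\log^2x = o(\mu) . $$
Now define
$$ \lambda_M := \frac{\|g_M^{\max}\|_2}{\sqrt{T^{\eta}\mu}}, \qquad G := G_0 \cup \bigcup_M\{g_M^{\max} > \lambda_M\} . $$
Then $|G| \ll T^{\eta}\mu\log x$, so $|G| \leq \mu_{j-1}$. We split the pairs $(\alpha,m)$ in \eqref{peel} into four classes.

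\medskip
{\em Pairs with $m\alpha \in G$.} These contribute at most
$$ \Bigl(\sum_m\|U_m^*h\|_2^2\Bigr)^{1/2}\Bigl(\sum_m\int_Gg_m^2\Bigr)^{1/2} . $$
The first sum is $\sum_n|\widehat{h}(n)|^2\#\{m : m \mid n\}$. Here $n = 0$ gives at most $M_0\mu\|h\|_2^2$, and the terms $0 < |n| \leq x^{10}$ give at most $\Xi\|h\|_2^2$. The rest give $O(1)$, because $|\widehat{h}(n)| \leq x^4/|n|$. So the first sum is $\ll \Xi\|h\|_2^2$.

\medskip
{\em Pairs with $m\alpha \notin G$ and $\alpha \in E_0$.} Split dyadically according to $m \sim M$, $h(\alpha) \sim a$ and $g_M^{\max}(m\alpha) \sim t$, where $t \leq \lambda_M$. By Lemma \ref{coverlem}(i), each of the $O(\log^3x)$ pieces contributes
$$ \ll T^{-\sigma}\sqrt{M}\,\bigl(a^2|\{h \sim a\}|\bigr)^{1/2}\bigl(t^2|\{g_M^{\max} \sim t\}| + \lambda_M^2T^{\eta}\mu\bigr)^{1/2} \ll T^{-\sigma}\sqrt{M}\|h\|_2\|g_M^{\max}\|_2 . $$
By \eqref{rm}, the total is $\la T^{-\sigma}\sqrt{yX}\|h\|_2$.

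\medskip
In the remaining two classes $m\alpha \notin G$ and $\alpha \in E_1$, and we write $d = d(\alpha,m) := (m,r(\alpha))$.

\medskip
{\em Pairs with $m/d \leq L^{1/3}$.} Each $\alpha$ occurs with at most $\tau(r(\alpha))L^{1/3} \la L^{1/3}$ values of $m$. For these, $g_m(m\alpha) \leq \lambda_M \la \sqrt{yX/(L\mu)}$. As $\|h\|_1 \leq \sqrt{\mu}\|h\|_2$, the total is $\la L^{-1/6}\sqrt{yX}\|h\|_2$.

\medskip
{\em Pairs with $m/d > L^{1/3}$.} By Cauchy--Schwarz, the square of their contribution is at most
\begin{equation}\label{schur}
\Bigl(\int h(\alpha)^2\sum_m\frac{d}{m}\,d\alpha\Bigr)\Bigl(\sum_m\int g_m(\theta)^2\sum_{m\alpha = \theta}\frac{1}{d}\,d\theta\Bigr) ,
\end{equation}
with everything restricted to this class. For given $\alpha$ there are at most $\Xi$ possible $d$, so $\sum_md/m \leq \Xi\mathcal{L}$.

Now fix $m$, $\theta \notin G_0$ and $d \mid m$, and suppose that $\theta = m\alpha = m\rho + m\xi$. The rational $m\rho$ has denominator $r' = r(\alpha)/d$, and $|m\xi| \leq M_0\Delta(r') < 1/2$. Since $\theta \notin G_0$, both $m\rho$ and $\xi$ are determined by $\theta$. So is $r(\alpha) = dr'$, and multiplication by $m$ is $d$-to-one on the multiples of $1/r(\alpha)$ in $\T$. Thus there are at most $d$ possibilities for $\alpha$, and the innermost sum in the second bracket is at most $\tau(m) \leq \Xi$. Altogether \eqref{schur} is at most $\Xi^2\mathcal{L}\|h\|_2^2\|S_{X,w}\|_2^2$.

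\medskip
We insert these four bounds in \eqref{hbound} and \eqref{peel}, divide by $\|h\|_2$ and square. Recalling that $y \leq x^{\sigma_1}$ and $X > x^{\epsilon/4}$, we obtain
$$ \|h\|_2^2 \ll \Xi\sum_m\int_Gg_m^2 + \Xi^2\mathcal{L}\|S_{X,w}\|_2^2 + Xx^{-\sigma_1} . $$
The case $j-1$ of \eqref{claim} applies to each $\int_Gg_m^2$. Using \eqref{peel} and $\sum_m1/m \leq \log x$, we arrive at the case $j$.
\qed

\section{Theorem \ref{invthm}: Finding a Bohr set}
If Theorem \ref{invthm} is false for some $\eta$, there is a sequence of counterexamples with $T \rightarrow \infty$ and $\sigma \rightarrow 0$. All objects below depend on the position in this sequence, and we pass to subsequences freely. We shall show that the conclusion of the theorem holds along a subsequence, which is a contradiction.

Say that a pair $(A,B)$ of sets of positive measure is {\em $N$-tight} if $N \leq M_0$ and
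$$ I_N(A,B) \ga \sqrt{N|A||B|} . $$
Since $I_N(A,B) \leq N|A|$, this forces $|B| \la N|A|$. We only apply Lemma \ref{speclem} to $E$ and to sets reached from it by at most two tight steps. These have measure $\la M_0^2|E| \leq 1/M_0$, so the size hypothesis of that lemma will always hold.

\subsection{An extremal pair}
Let $\gamma$ be the supremum of all numbers for which, along some subsequence, there is a tight pair $(E,G)$ with $|G| \geq T^{\gamma-o(1)}|E|$. By hypothesis $\eta \leq \gamma \leq 1$. The supremum is attained, by a diagonal argument: for each $i$, choose a late term of the sequence at which some $G,M$ satisfy $|G| \geq T^{\gamma-1/i}|E|$ and $I_M(E,G) \geq T^{-1/i}\sqrt{M|E||G|}$. So we may assume that $(E,G)$ is $M$-tight, that $|G| \approx T^{\gamma}|E|$, and that
\begin{equation}\label{extremal}
|G^*| \la |G| \quad \text{whenever } (E,G^*) \text{ is } N\text{-tight for some } N .
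\end{equation}
In particular $M \ga T^{\eta}$. Put $K := \sqrt{M|G|/|E|}$, so that $I_M(E,G) \approx K|E|$.

We now tidy up the pair in four steps, each of which keeps at least half of $I_M$.

First replace $G$ by the set of all points where $\D_M^*\one_E$ is at least half of its mean value over $G$. That mean is $\approx \sqrt{|E|/|G|}$. By Lemma \ref{speclem}, the new set has measure both $\la |G|$ and $\ga |G|$, and so it is tame. Write
$$ \mathcal{M}(\alpha) := \{m \sim M : m\alpha \in G\} . $$
Lemma \ref{speclem} gives $\int_{\T}(\#\mathcal{M})^2 \la M|G| \approx K^2|E|$. So, secondly, we can pass to the subset $E_1 \subseteq E$ on which $\#\mathcal{M}(\alpha)$ is below a suitable threshold of size $KT^{o(1)}$. Thirdly, discard the points of $G$ at which $\D_M^*\one_{E_1}$ is less than half of its mean over $G$. This again changes $|G|$ by a factor $T^{o(1)}$, and we redefine $\mathcal{M}(\alpha)$ accordingly. Fourthly, let $E_2$ be the part of $E_1$ on which $\#\mathcal{M}(\alpha)$ is at least half of its mean over $E_1$.

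We are left with tame sets $E_2 \subseteq E_1 \subseteq E$ and $G$, for which \eqref{extremal} still holds, $|E_2| \approx |E|$, $K^2|E| \approx M|G|$, and
\begin{equation}\label{regular}
\#\mathcal{M}(\alpha) \la K \text{ on } E_1, \qquad \#\mathcal{M}(\alpha) \approx K \text{ on } E_2, \qquad \D_M^*\one_{E_1} \ga \sqrt{|E|/|G|} \text{ on } G .
\end{equation}

Because dilations commute, the extremal property passes from $E$ to $G$.

\begin{lem}\label{transferlem}
If $B$ is tame and $(G,B)$ is $N$-tight, then $|B| \la K^2|G|/M$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{transferlem}]
Consider triples $(\alpha,m,n)$ with $\alpha \in E_1$, $m \sim M$, $n \sim N$, $m\alpha \in G$ and $mn\alpha \in B$. By \eqref{regular} and tightness, their total measure is
$$ \Sigma = \sqrt{MN}\int_G(\D_M^*\one_{E_1})(\D_N\one_B) \ga \sqrt{MN|E||B|} . $$
By the pigeonhole principle there is a power of two $R$ such that, for a proportion $\gg 1/\log T$ of the triples, $n\alpha$ lies in
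$$ G^* := \bigl\{\theta : \#\{m \sim M : m\theta \in B\} \sim R\bigr\} . $$
Lemma \ref{speclem} gives $R^2|G^*| \la M|B|$. For such a triple with $(\alpha,n)$ given, the number of possible $m$ is less than $2R$, and is also $\la K$. So
$$ \Sigma \la \min\{R,K\}\,I_N(E,G^*) . $$
Using $R$ here, we get $I_N(E,G^*) \ga \sqrt{N|E||G^*|}$. Thus $(E,G^*)$ is $N$-tight, and $|G^*| \la |G|$ by \eqref{extremal}. Using $K$ instead, together with Lemma \ref{speclem}, we now get $\sqrt{MN|E||B|} \la K\sqrt{N|E||G|}$.
\end{proof}

\subsection{The extremal pair uses many multipliers}
\begin{lem}\label{fulllem}
We have $K \approx M$, and so $|G| \approx M|E|$.
\end{lem}

The idea is as follows. If $m_1,m_2,\dots$ are random elements of $\mathcal{M}(\alpha)$, then the point $m_1\alpha$ reveals nothing about $m_1$, but reveals as much about $m_2,m_3,\dots$ as $\alpha$ does. By symmetry the $m_i$ are then nearly independent and uniform, so $\mathcal{M}(\alpha)$ must be large.

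\begin{proof}[Proof of Lemma \ref{fulllem}]
Choose $\alpha$ uniformly from $E_2$. Given $\alpha$, choose $m_1,m_2,\dots$ independently and uniformly from $\mathcal{M}(\alpha)$, and put $\theta := m_1\alpha \in G$. We write $\Ent$ for Shannon entropy.

The joint density of $(m_1,\theta)$ satisfies $p(m,\theta) \la U_m^*\one_E(\theta)/(K|E|)$. Let $p(\theta) = \sum_mp(m,\theta)$. By Lemma \ref{speclem} and Cauchy--Schwarz,
\begin{equation}\label{densities}
\sum_{m \sim M}\int p(m,\theta)^2d\theta \la \frac{1}{M|G|}, \qquad \int p(\theta)^2d\theta \la \frac{1}{|G|} .
\end{equation}
Jensen's inequality gives $\Ex\log p(\theta) \geq -\log|G|$ and $\Ex\log p(m_1,\theta) \leq \log\Ex\,p(m_1,\theta)$. Subtracting, we find
\begin{equation}\label{ent1}
\Ent(m_1 \mid \theta) \geq \log M - o(\log T) .
\end{equation}

Next we prove that
\begin{equation}\label{ent2}
\Ent(m_2 \mid \theta) \leq \log K + o(\log T) .
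\end{equation}
Write $m_1 = da$ and $m_2 = db$ with $(a,b) = 1$, and put $w_N := \D_N^*\one_G$. If $b \sim N$, then $w_N(b\theta)$ lies between $\frac{1}{2}N^{-3/2}$ and $\sqrt{N}$. We divide the sample space into $O(\log^3T)$ classes, according to the dyadic ranges
$$ b \sim N, \qquad a \sim N', \qquad w_N(b\theta) \sim t . $$
Necessarily $N' \asymp N$ and $d < 2M/N$. Call a class {\em likely} if its probability is at least $\log^{-4}T$. The other classes have total probability $o(1)$. The estimates that follow are uniform over likely classes, since they apply to whichever class is worst for each $T$.

Fix a likely class, and let $B := \{w_N \sim t\}$. The density of $(\alpha,m_1,m_2)$ is $\la 1/(K^2|E|) \approx 1/(M|G|)$. So by \eqref{square} and Lemma \ref{speclem}, the probability of the class is
\begin{align*}
&\la \frac{1}{M|G|}\sum_{d < 2M/N}\ \sum_{\substack{a \sim N',\, b \sim N, \\ (a,b) = 1}}\int_{\T}\one_G(da\alpha)\one_G(db\alpha)\one_B(dab\alpha)\,d\alpha \\
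&\ll \frac{1}{|G|}\int_Bw_Nw_{N'} \la t\sqrt{|B|/|G|} .
\end{align*}
Hence $t \ga \sqrt{|G|/|B|}$. It follows that $B$ is tame, and that $I_N(G,B) \geq \sqrt{N}t|B| \ga \sqrt{N|G||B|}$. So Lemma \ref{transferlem} applies to $B$. Put $\mathcal{T}(\theta) := \{b \sim N : b\theta \in B\}$. By \eqref{densities} and Lemmas \ref{speclem} and \ref{transferlem},
$$ \Ex\,\#\mathcal{T}(\theta) \la |G|^{-1/2}\sqrt{N}\|\D_N\one_B\|_2 \la \sqrt{N|B|/|G|} \la K\sqrt{N/M} . $$
On our class, $m_2 = db$ with $d \mid m_1$ and $b \in \mathcal{T}(\theta)$. Given $\alpha$ and $m_1$, this has probability $\la \#\mathcal{T}(\theta)/K$. So the class has probability $\la \sqrt{N/M}$. As it is likely, we deduce that $N \approx M$, and so $d \la 1$.

Taking the union over likely classes and over these few $d$, we obtain a set depending only on $\theta$, of expected size $\la K$, that contains $m_2$ with probability $1 - o(1)$. Since $m_2$ has at most $M \leq T$ values in any case, \eqref{ent2} follows from Jensen's inequality.

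Now fix $j \geq 2$, and write $\mathbf{m} = (m_2,\dots,m_j)$. By \eqref{ent2} and \eqref{regular},
$$ \Ent(\mathbf{m} \mid \theta) \leq (j-1)\log K + o(\log T), $$
$$ \Ent(\mathbf{m} \mid \theta,m_1) \geq \Ent(\mathbf{m} \mid \alpha,m_1) = (j-1)\log K + o(\log T) . $$
Combining these with \eqref{ent1},
$$ \Ent(m_1 \mid \mathbf{m}) \geq \Ent(m_1 \mid \theta,\mathbf{m}) = \Ent(m_1 \mid \theta) + \Ent(\mathbf{m} \mid \theta,m_1) - \Ent(\mathbf{m} \mid \theta) \geq \log M - o(\log T) . $$
By symmetry and the chain rule, $\Ent(m_1,\dots,m_j) \geq j\log M - o(\log T)$.

On the other hand $G$ is tame, so there are at most $T^A$ different sets $\mathcal{M}(\alpha)$, with $A$ independent of $j$. The tuple $(m_1,\dots,m_j)$ therefore takes $\la T^AK^j$ values. Thus $K \geq MT^{-A/j-o(1)}$ for every fixed $j$, while $K \la M$ trivially.
\end{proof}

\subsection{Lifting to a finer scale}
\begin{lem}\label{liftlem}
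There is a constant $A$ with the following property. For every fixed integer $s \geq 1$, there exist an integer $P > M^{s/2}$, an integer $p_1 \sim M$ and a non-empty set $\mathcal{B} \subseteq \T$ such that:
\begin{enumerate}
\item[(i)] $P\mathcal{B} \subseteq p_1E$;
\item[(ii)] $\mathcal{B}$ is covered by at most $T^A$ arcs of length $1/P$;
\item[(iii)] for each $\beta \in \mathcal{B}$ there are $\ga M^2$ pairs $m,m' \sim M$ with $m\beta \in m'\mathcal{B}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{liftlem}]
For each integer $p \sim M$ (not necessarily prime), put $G_p := G \cap pE_2$. By Lemma \ref{fulllem}, Cauchy--Schwarz and Lemma \ref{speclem},
$$ M|E| \approx I_M(E_2,G) = \sum_p\int_{G_p}U_p^*\one_{E_2} \la \Bigl(|E|\sum_p|G_p|\Bigr)^{1/2} , $$
so $\sum_p|G_p| \ga M|G|$. For $\theta \in G_p$, regarded as a point of $[0,1)$, let $L_p\theta := (\theta + i_p(\theta))/p$, where $i_p(\theta)$ is the least non-negative integer that puts this point in $E_2$. Since $E_2$ and $G$ are tame, $i_p$ is a step function with $T^{O(1)}$ steps.

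The triples $(p,\theta,m)$ with $\theta \in G_p$ and $m \in \mathcal{M}(L_p\theta)$ have measure $\ga M^2|G|$. For $\theta \in G$ and $m \sim M$, call $(\theta,m)$ {\em light} if there are at most $\Lambda$ points $\theta' \in G$ with $m\theta' = m\theta$. We have
$$ \sum_{m \sim M}\int_G\#\{\theta' \in G : m\theta' = m\theta\}\,d\theta = \sum_{m \sim M}m\|U_m^*\one_G\|_2^2 \la M|G| . $$
So we can choose $\Lambda \approx 1$ such that $(\theta,m)$ is light for at least half of our triples. Call those triples {\em good}.

An {\em edge} from $\theta$ to $\theta'$ is a quadruple $(\theta,m,\theta',m')$ made of two light pairs with $m\theta = m'\theta'$. We measure a set $\mathcal{E}$ of edges by
$$ \nu(\mathcal{E}) := \frac{1}{M}\int_{\T}\#\{\text{edges in } \mathcal{E} \text{ with } m\theta = \omega\}\,d\omega = \int_G\ \sum_{\text{edges in } \mathcal{E} \text{ from } \theta}\frac{m}{M}\,d\theta . $$
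The first expression shows that $\nu$ is unchanged by reversing edges, and that its total mass is at most $4M^2\|\D_M^*\one_G\|_2^2 \la M^2|G|$.

Call an edge {\em $p$-compatible} if $\theta,\theta' \in G_p$ and $mL_p\theta = m'L_p\theta'$. For $\zeta \in G$, let $r_p(\zeta)$ be the number of good triples $(p,\theta,m)$ with $mL_p\theta = \zeta$. Any two of these form a $p$-compatible edge, as we see on multiplying by $p$. The map $\theta \mapsto mL_p\theta$ is piecewise linear with slope $m/p \asymp 1$. Therefore
$$ \sum_p\nu(p\text{-compatible edges}) \gg \sum_p\int_Gr_p^2 \geq \frac{1}{M|G|}\Bigl(\sum_p\int_Gr_p\Bigr)^2 \ga M^3|G| . $$
By H\"older's inequality,
$$ \sum_{p_1,\dots,p_s \sim M}\nu(\text{edges compatible with all of } p_1,\dots,p_s) \ga M^{s+2}|G| . $$
By the divisor bound, only $\la M^{s/2}$ tuples have least common multiple at most $M^{s/2}$, and as $M \ga T^{\eta}$ they contribute negligibly. So we can fix $p_1,\dots,p_s$, with least common multiple $P > M^{s/2}$, such that the set $\mathcal{E}$ of edges compatible with all of them has $\nu(\mathcal{E}) \ga M^2|G|$.

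Put $\Delta := \nu(\mathcal{E})/(8|G|) \ga M^2$. Delete every point of $G$ from which there are fewer than $\Delta$ edges of $\mathcal{E}$, along with all edges from or to it, and repeat this countably many times. As $\mathcal{E}$ is closed under reversal, the deleted edges have measure at most $4\Delta|G| = \nu(\mathcal{E})/2$. So a non-empty set $\mathcal{C}$ of points survives. Degrees are finite, so from each $\theta \in \mathcal{C}$ there are at least $\Delta$ edges to points of $\mathcal{C}$. By lightness, these involve at least $\Delta/\Lambda \ga M^2$ different pairs $(m,m')$.

The integers $P/p_i$ have no common factor, so $\sum_iv_iP/p_i = 1$ for some integers $v_i$. Define
$$ \beta(\theta) := \sum_{i=1}^sv_iL_{p_i}\theta = \frac{\theta}{P} + \sum_{i=1}^s\frac{v_i\,i_{p_i}(\theta)}{p_i}, \qquad \mathcal{B} := \beta(\mathcal{C}) . $$
Then $P\beta(\theta) = \theta \in p_1E$, giving (i). The second expression for $\beta(\theta)$ gives (ii), since the functions $i_{p_i}$ have $sT^{O(1)}$ steps between them, with exponent independent of $s$. The first expression shows that $m\beta(\theta) = m'\beta(\theta')$ along every edge of $\mathcal{E}$, giving (iii).
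\end{proof}

\subsection{Rational points}
Since $M \ga T^{\eta}$, we can choose fixed integers $i$, then $j$, then $s$, so that with $Y := (2M)^i$ and $H := M^j$,
$$ M^i \geq T^{A+1}, \qquad H \geq TY^2, \qquad M^{s/2} \geq 2^{j+2}HY^3 . $$
Apply Lemma \ref{liftlem} with this $s$. Iterating part (iii) a fixed number $l$ of times and using the divisor bound, each $\beta \in \mathcal{B}$ has $\ga M^{2l}$ pairs $m,m' \in [M^l,(2M)^l)$ with $m\beta \in m'\mathcal{B}$. In particular, some single $m'$ occurs with $\ga M^l$ values of $m$.

First take $l = i$. By part (ii), two distinct values $m_1,m_2$ correspond to points of $\mathcal{B}$ in the same arc of length $1/P$, so $\|(m_1 - m_2)\beta\| \leq Y/P$. Thus every $\beta \in \mathcal{B}$ has a representation
\begin{equation}\label{rational}
\beta = \frac{a}{n} + \xi, \qquad (a,n) = 1, \quad n \leq Y, \quad |\xi| \leq Y/P .
\end{equation}

Now choose $\beta \in \mathcal{B}$ for which $n$ is largest, and take $l = j$. We get one $m'$, and $\ga H$ values of $m$, such that $m\beta = m'\beta'$ for some $\beta' = a'/n' + \xi' \in \mathcal{B}$ written as in \eqref{rational}. Here $|m\xi - m'\xi'| \leq 2^{j+1}HY/P < 1/(2Y^2)$, whereas $ma/n - m'a'/n'$ has denominator at most $Y^2$. So
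$$ \frac{ma}{n} \equiv \frac{m'a'}{n'} \bmod 1, \qquad \xi' = \frac{m\xi}{m'} . $$
In particular $n' \mid nm'$. By the divisor bound we may assume that $n'$ is the same for all of our $\ga H$ values of $m$, and by the choice of $\beta$ we have $n' \leq n$. Note also that $a'$ determines $m \bmod n$.

Put $\ell := 1/(PT)$ and $r := 2^j|\xi| + \ell$, and let
$$ \Omega := \bigl\{(b,t) \in \Z/n'\Z \times [-r,r] : P(b/n' + t) \in p_1E\bigr\} . $$
Every point of $p_1E$ lies in an arc of length $1/T$ contained in $p_1E$. So by part (i), for each of our $m$ the segment $\{a'\} \times [\xi' - \ell,\xi' + \ell]$ meets $\Omega$ in measure at least $\ell$.

The $m$ whose segments contain a given point lie in one class mod $n$, and in an interval of length $O(H\ell/r)$. (If $|\xi| < \ell$ the latter is trivial, as then $r \ll \ell$.) Since $rn/\ell \ll TY^2 \leq H$, there are $O(H\ell/(rn))$ such $m$. It follows that $\Omega$ has measure $\ga rn \geq rn'$.

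In other words, put $n'' := n'/(n',P)$, and choose $b$ uniformly mod $n''$ and $t$ uniformly from $[-Pr,Pr]$. Then $b/n'' + t \in p_1E$ with probability $\ga 1$. Let $\delta := n''Pr \geq n''/T$. If $\delta \geq 1/2$, this random point has density at most $2$ on $\T$, which is impossible because $|p_1E| \leq 2M|E| \leq 2M^{-2}$. So $\delta < 1/2$, the point is uniform on $B(n'',\delta)$, and
$$ |p_1E \cap B(n'',\delta)| \ga \delta . $$
The set on the left is the image of $E \cap B(p_1n'',\delta)$ under multiplication by $p_1$. Hence $|E \cap B(p_1n'',\delta)| \ga \delta/M$, and for large $T$ this measure is at least $\delta/M_0^2$. As $p_1n'' \leq 2M_0T\delta$, this is the conclusion of Theorem \ref{invthm}.
\qed

\section{Corollary \ref{smoothcor}: The small conductors}
Put $\kappa := \epsilon/20$, and assume as we may that $y \leq x^{\kappa}$. By \eqref{allmod} and \eqref{powerok}, it suffices to prove that
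\begin{equation}\label{smallgoal}
\sum_{q \leq \sqrt{x}}V(\Sm(y),x;q) \ll x^{2\Theta+9\kappa} .
\end{equation}
Write $\Psi(X,y;\chi)$ for the sum of $\chi(n)$ over $y$-smooth $n \leq X$. We first show that for $1 \leq D \leq \sqrt{x}$ and $1 \leq X \leq x$,
\begin{equation}\label{charbound}
\frac{1}{D}\sum_{D < r \leq 2D}\ \sum_{\substack{\chi \bmod r, \\ \text{primitive}}}|\Psi(X,y;\chi)|^2 \ll Xx^{2\Theta-1+8\kappa} .
\end{equation}

For these characters, the zero-free half-plane and Littlewood's three circles argument (as in \cite[Theorem 14.2]{titchmarsh}) give $\log L(s,\chi) = o(\log x)$, uniformly for $\Re s \geq \Theta + \kappa/2$ and $|\Im s| \leq x^{11}$. Apply Perron's formula to the terms $n \leq w$ of the Dirichlet series for $\log L(s,\chi)$, truncating at height $w^4$ and moving the line to real part $-\kappa/2$. This shows that
$$ L(s,\chi;w) := \prod_{p \leq w}(1 - \chi(p)p^{-s})^{-1} \ll x^{\kappa} $$
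for $2 \leq w \leq y$, $\Re s \geq \sigma_0 := \Theta + \kappa$ and $|\Im s| \leq x^{10}$.

Each $y$-smooth $n > D^2$ factors uniquely as $mn'$, where $m$ is the shortest product of its largest prime factors (with multiplicity) that exceeds $D^2$. Then $D^2 < m \leq D^2y$, and $n'$ is an arbitrary $P^-(m)$-smooth number. Let $F_w(s,\chi)$ be the sum of $\chi(m)m^{-s}$ over those $m$ with $P^-(m) = w$. Replacing $X$ by $\lfloor X\rfloor + 1/2$ and using Perron's formula,
$$ \Psi(X,y;\chi) = \Psi(\min\{X,D^2\},y;\chi) + \sum_{w \leq y}\frac{1}{2\pi i}\int_{\sigma_0-ix^{10}}^{\sigma_0+ix^{10}}F_w(s,\chi)L(s,\chi;w)\frac{X^s}{s}\,ds + O(1) . $$
By the multiplicative large sieve, the sum of $|F_w(s,\chi)|^2$ over our characters is $\ll yD^{4-4\sigma_0}$ on this line, and the corresponding sum for the first term is $\ll D^2X$. So the left side of \eqref{charbound} is
$$ \ll DX + y^3x^{3\kappa}X^{2\sigma_0}D^{3-4\sigma_0} , $$
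and \eqref{charbound} follows because $\Theta \geq 3/4$.

Finally, orthogonality gives
$$ V(\Sm(y),x;q) = \sum_{h \mid q,\, h \in \Sm(y)}\frac{1}{\phi(q/h)}\sum_{\substack{\chi \bmod q/h, \\ \chi \neq \chi_0}}|\Psi(x/h,y;\chi)|^2 . $$
If $\chi^*$ is the primitive character inducing $\chi$, then M\"obius inversion and Cauchy--Schwarz give $|\Psi(x/h,y;\chi)|^2 \leq \tau(q)\sum_{l \mid q}|\Psi(x/(hl),y;\chi^*)|^2$. Hence the left side of \eqref{smallgoal} is at most
$$ x^{o(1)}\sum_{h,l \leq \sqrt{x}}\ \sum_{1 < r \leq \sqrt{x}}\frac{1}{r}\sum_{\substack{\chi \bmod r, \\ \text{primitive}}}|\Psi(x/(hl),y;\chi)|^2 . $$
By \eqref{charbound} this is $\ll x^{2\Theta+8\kappa+o(1)}$, which proves \eqref{smallgoal}.
\qed

\end{document}
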